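# A SHORT PROOF OF THE CLOSEDNESS THEOREM FOR STOCHASTIC INTEGRALS IN BOND MARKETS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of De Donno and Pratelli that generalized stochastic integrals with respect to a family of semimartingales form a closed set in the Emery topology. The proof includes the fact that the limiting integrand determines its integral. It uses an orthogonal projection in $\ell^2$ and the uniform boundedness principle, and needs no change of probability and no decomposition of the integrators. We apply it to admissible strategies and to Mémin's theorem, and compare it with earlier arguments.

**1. Introduction.** A bond market has one asset for each maturity, whereas an investor trades only finitely many. To solve hedging and optimization problems one must therefore admit limits of portfolios. Björk, Di Masi, Kabanov and Runggaldier [1] used measure-valued strategies for this purpose, but the resulting set of gains processes need not be closed. De Donno and Pratelli [4] allowed strategies whose values are unbounded linear functionals. Their central result ([4], Theorem 2.4) extends a theorem of Mémin [10]: an Emery limit of integrals of such strategies is again the integral of such a strategy.

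This theorem makes two assertions. The first is that the limit $Y$ can be approached by integrals of finite portfolios which converge pointwise to a functional-valued process $\mathbf H$. This is a diagonal argument. The second, implicit in the equation $Y=\mathbf H\cdot\mathbf S$, is that no other approximation of $\mathbf H$ leads to a different limit. Without it the theorem would be empty, since the functional with domain $\{0\}$ would represent every such $Y$. In [4] both the theorem and the uniqueness of the integral are reduced to the countable case treated in [5]. That paper changes the probability, decomposes the integrators, and combines two infinite-dimensional integration theories, one for martingales and one for processes of finite variation.

Here both assertions are proved directly. We regard the assets, the approximation errors and $Y$ itself as a single summable family of integrators, and project away the linear relations among them. After this projection, any other approximation of $\mathbf H$ becomes a weakly null sequence in $\ell^2$, and dominated convergence finishes the proof.

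Section 2 contains the definitions and the whole proof, for an arbitrary index set and without the continuity assumption of [4]. It also shows that the uniqueness statement in [4], Proposition 2.3, is false if read literally for all generalized integrands, so that the choice of $\mathbf H$ matters. Section 3 gives two applications. Section 4 discusses earlier proofs and the origin of the ideas we use.

**2. Definitions and main results.** We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$ under the usual conditions. Initial values do not affect integrals, so all semimartingales are taken to start at $0$. Their space $\mathcal S$ carries the Emery quasinorm

$$\|X\|=\sup\Big\{\mathbb E\Big[1\wedge\sup_{t\le T}|(h\cdot X)_t|\Big]: h\text{ predictable},\ |h|\le1\Big\}.$$

Besides bilinearity and associativity of the scalar integral, we use two standard facts.

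**(E1)** The distance $\|X-Y\|$ makes $\mathcal S$ a complete metric vector space (Emery [7]). If $k$ is an integer and $h$ is predictable with $|h|\le k$, then $\|h\cdot X\|\le k\|X\|$.

**(E2)** If the predictable processes $h^m$ are uniformly bounded and tend to $0$ pointwise, then $\|h^m\cdot X\|\to0$ for each $X\in\mathcal S$.

The inequality in (E1) follows from the definition and the triangle inequality. Fact (E2) is the dominated convergence theorem ([12], Theorem IV.32), applied to $g^mh^m$, where $|g^m|\le1$ attains the supremum defining $\|h^m\cdot X\|$ to within $1/m$.

Let $I$ be any set and $\mathbf S=(S^x)_{x\in I}$ any family in $\mathcal S$. The following notions come from [4].

DEFINITION 2.1. A predictable set $N$ is *negligible* if $\mathbf 1_N\cdot S^x=0$ for all $x\in I$.

In [4], the set $I$ is a locally compact subset of $\mathbb R$, the map $x\mapsto S^x$ is continuous, and the condition is imposed only on a countable dense set. By (E1) the two definitions then agree.

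DEFINITION 2.2. A *simple integrand* is a finite sum $H=\sum_x h^x\delta_x$ with bounded predictable coefficients. It acts on $f\in\mathbb R^I$ by $H(f)=\sum_xh^xf(x)$, and its integral is $H\cdot\mathbf S=\sum_xh^x\cdot S^x$.

Let $\mathcal U$ be the set of linear functionals defined on linear subspaces of $\mathbb R^I$.

DEFINITION 2.3. A semimartingale $Y$ is *an integral* of a $\mathcal U$-valued process $\mathbf H$ if there are simple integrands $H^n$ such that:

(i) for all $(\omega,t)$ outside a negligible set, $H^n_{\omega,t}(f)\to\mathbf H_{\omega,t}(f)$ for every $f\in\operatorname{Dom}(\mathbf H_{\omega,t})$;

(ii) $H^n\cdot\mathbf S\to Y$ in $\mathcal S$.

A process which has an integral is a *generalized integrand*. We write $\mathbf H\cdot\mathbf S=Y$ when $Y$ is its only integral.

Any sequence of simple integrands defines a $\mathcal U$-valued process $\mathbf H=\operatorname{Lim}H^n$. Its domain at $(\omega,t)$ consists of all $f$ for which $H^n_{\omega,t}(f)$ has a finite limit, and its value is that limit. For each $f$, the process $\mathbf H(f)\mathbf 1_{\{f\in\operatorname{Dom}(\mathbf H)\}}$ is predictable because the $H^n(f)$ are. Thus $\mathbf H$ is *weakly predictable* in the sense of [4].

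We begin with summable families of integrators, for which integration is immediate. Let $\Lambda$ be countable and let $(X^\lambda)_{\lambda\in\Lambda}$ satisfy $\sum_\lambda\|X^\lambda\|<\infty$. Write $\langle\cdot,\cdot\rangle$, $|\cdot|$ and $(e_\lambda)$ for the inner product, norm and standard basis of $\ell^2(\Lambda)$. Let $\mathcal B$ be the space of $\ell^2(\Lambda)$-valued processes $a$ with predictable coordinates and $\sup_{\omega,t}|a_{\omega,t}|<\infty$. By (E1), the series

$$J(a)=\sum_{\lambda}a_\lambda\cdot X^\lambda,\qquad a\in\mathcal B,$$

converges in $\mathcal S$. The map $J$ is linear, and $J(ha)=h\cdot J(a)$ for bounded predictable $h$.

LEMMA 2.1. *If $(a^m)$ is uniformly bounded in $\mathcal B$ and converges coordinatewise to $a$ at every $(\omega,t)$, then $a\in\mathcal B$ and $J(a^m)\to J(a)$.*

PROOF. Fatou's lemma gives $a\in\mathcal B$, and

$$\|J(a^m)-J(a)\|\le\sum_\lambda\|(a^m_\lambda-a_\lambda)\cdot X^\lambda\|.$$

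Each term tends to $0$ by (E2), and is at most a fixed multiple of $\|X^\lambda\|$ by (E1). Hence the sum tends to $0$. □

LEMMA 2.2. *Let $r^1,r^2,\ldots\in\mathcal B$ satisfy $J(r^n)=0$. At each $(\omega,t)$, let $\Pi$ be the orthogonal projection onto $K=\{r^1,r^2,\ldots\}^\perp$. Then $\Pi a\in\mathcal B$ and $J(\Pi a)=J(a)$ for every $a\in\mathcal B$.*

PROOF. Apply the Gram–Schmidt procedure pointwise:

$$w^n=r^n-\sum_{j<n}\langle r^n,u^j\rangle u^j,\qquad u^n=\lim_{k\to\infty}\frac{w^n}{|w^n|+1/k}.$$

The scalar multipliers here are bounded and predictable, and the fractions have norm at most $1$. By induction and Lemma 2.1, both $w^n$ and $u^n$ belong to $\mathcal B$, and $J(w^n)=J(u^n)=0$.

At each point, the nonzero $u^n$ form an orthonormal basis of $K^\perp$. So $\Pi a$ is the pointwise limit of the processes $a-\sum_{j\le n}\langle a,u^j\rangle u^j$. These have norm at most $|a|$, and $J$ maps each of them to $J(a)$. Lemma 2.1 gives the claim. □

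We can now prove uniqueness of the integral.

PROPOSITION 2.3. *Let $Y\in\mathcal S$ and let $H^n$ be simple integrands with*

$$\sum_n\|H^n\cdot\mathbf S-Y\|<\infty.\tag{2.1}$$

*Then $Y$ is the one and only integral of $\mathbf H=\operatorname{Lim}H^n$.*

PROOF. By definition $Y$ is an integral of $\mathbf H$. Let $Z$ be another, obtained from simple integrands $G^m$ which converge to $\mathbf H$ outside a negligible set $N$. Replacing $G^m$ by $H^m$ on $N$ does not change $G^m\cdot\mathbf S$, so we may suppose that $N$ is empty.

Let $I_0\subset I$ be the countable set of indices occurring in some $H^n$ or $G^m$. By (E2) there are constants $\varepsilon_x>0$ with $\sum_{x\in I_0}\|\varepsilon_xS^x\|<\infty$. On the disjoint union $\Lambda=I_0\sqcup\mathbb N\sqcup\{*\}$, put

$$X^x=\varepsilon_xS^x,\qquad X^n=H^n\cdot\mathbf S-Y,\qquad X^*=Y.$$

This family is summable by (2.1). To a simple integrand $G=\sum_xg^x\delta_x$ with indices in $I_0$ we associate

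$$\widehat G=\sum_x\varepsilon_x^{-1}g^xe_x-e_*\in\mathcal B,\qquad\text{so that}\qquad J(\widehat G)=G\cdot\mathbf S-Y.$$

In particular, $r^n=\widehat H^n-e_n$ satisfies $J(r^n)=0$. Take $K$ and $\Pi$ from Lemma 2.2 and set $a^m=\Pi\widehat G^m$. Then

$$J(a^m)=G^m\cdot\mathbf S-Y\longrightarrow Z-Y.\tag{2.2}$$

Fix $(\omega,t)$ and $v\in K$. Define $f\in\mathbb R^I$ by $f(x)=v_x/\varepsilon_x$ on $I_0$ and $f=0$ elsewhere. The equation $\langle r^n,v\rangle=0$ reads $H^n(f)-v_*=v_n$, and $v_n\to0$ because $v\in\ell^2(\Lambda)$. Therefore

$$f\in\operatorname{Dom}(\mathbf H)\qquad\text{and}\qquad\mathbf H(f)=v_*.\tag{2.3}$$

Since $G^m$ converges to $\mathbf H$, it follows that

$$\langle a^m,v\rangle=\langle\widehat G^m,v\rangle=G^m(f)-\mathbf H(f)\longrightarrow0.$$

As $a^m\in K$, we have shown that $a^m\to0$ weakly in $\ell^2(\Lambda)$ at every $(\omega,t)$.

A weakly convergent sequence is bounded, by the uniform boundedness principle. Hence the predictable sets $C_k=\{\sup_m|a^m|\le k\}$ increase to $\Omega\times[0,T]$. By (2.2), (E1) and Lemma 2.1,

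$$\mathbf 1_{C_k}\cdot(Z-Y)=\lim_mJ(\mathbf 1_{C_k}a^m)=0.$$

Letting $k\to\infty$ and using (E2), we obtain $Z=Y$. □

No rate of convergence was required of the competing sequence $(G^m)$. The closedness theorem follows at once.

THEOREM 2.4. *Let $\mathbf H^n$ be generalized integrands, and let $Y^n$ be any integral of $\mathbf H^n$. If $(Y^n)$ is Cauchy in $\mathcal S$, there is a weakly predictable generalized integrand $\mathbf H$ whose integral is independent of the approximating sequence and satisfies*

$$\mathbf H\cdot\mathbf S=\lim_nY^n.$$

PROOF. The limit $Y$ exists by (E1). Each $Y^n$ lies in the closure of the set of integrals of simple integrands, and hence so does $Y$. Choose simple $H^n$ with $\|H^n\cdot\mathbf S-Y\|\le2^{-n}$ and apply Proposition 2.3. □

REMARK 2.1. Every sequence as in Definition 2.3 has a subsequence satisfying (2.1). So if $Y$ is any integral of $\mathbf H$, then, outside a negligible set, $\mathbf H$ is a restriction of a generalized integrand whose only integral is $Y$. Condition (2.1) is also stable under linear combinations. Finally, Definition 2.3 depends only on the Emery topology and the negligible sets, so uniqueness of the integral persists under equivalent changes of probability.

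Proposition 2.3 of [4] asserts uniqueness for every generalized integrand. The next example shows that this needs a restriction, even for integrands of the form $\operatorname{Lim}H^n$. It also shows that no nonsummable rate can replace (2.1).

EXAMPLE 2.1. Take $T=1$ and a single asset $S^x_t=t$. Let $0<c_n\le1/2$ satisfy $c_n\to0$ and $\sum_nc_n=\infty$. Put $s_0=0$, $s_n=c_1+\cdots+c_n$ and

$$A_n=[0,1]\cap\big([s_{n-1},s_n)+\mathbb Z\big).$$

Every $t$ belongs to infinitely many $A_n$, and never to two consecutive ones. Thus $\mathbf 1_{A_n}(t)$ diverges for every $t$. Set

$$H^n=\mathbf 1_{A_n}\delta_x,\qquad G^n=(1+\mathbf 1_{A_n})\delta_x.$$

Both $\operatorname{Lim}H^n$ and $\operatorname{Lim}G^n$ are everywhere the functional with domain $\{0\}$. However,

$$\|H^n\cdot\mathbf S\|=\|G^n\cdot\mathbf S-S^x\|=c_n,$$

so this process has both $0$ and $S^x$ as integrals.

Such ambiguous integrands are allowed in the hypothesis of Theorem 2.4. The integrand in its conclusion is never ambiguous.

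**3. Admissible strategies and finite markets.** Suppose that $\mathbf S$ is the family of discounted bond prices. As in [4], a generalized strategy with gains process $Y$ is called $c$-admissible if its approximating sequence can be chosen with $H^n\cdot\mathbf S\ge-c$.

COROLLARY 3.1. *If the strategies $\mathbf H^n$ of Theorem 2.4, with gains $Y^n$, are $c$-admissible, then $\mathbf H$ can be chosen $c$-admissible.*

PROOF. Now $Y$ lies in the closure of the simple integrals bounded below by $-c$. In the proof of Theorem 2.4, choose the $H^n\cdot\mathbf S$ among these. □

The same choice shows that the admissible strategies used for super-replication and utility maximization in [4] can be taken to determine their gains uniquely. We do not reprove those applications.

For finitely many assets, the construction yields an ordinary integrand. Recall that an $\mathbb R^I$-valued predictable process $h$ is then integrable in the classical sense if $(h\mathbf 1_{\{|h|\le k\}})\cdot\mathbf S$ converges in $\mathcal S$, the limit being its integral (see [6], Chapter 7).

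COROLLARY 3.2 (Mémin [10]). *If $I$ is finite, the set of classical integrals with respect to $\mathbf S$ is closed in $\mathcal S$.*

PROOF. Any $Y$ in the closure admits simple integrands satisfying (2.1). Construct $J$, $K$ and $\Pi$ as in the proof of Proposition 2.3, with $I_0=I$ and $\varepsilon_x=1$.

By (2.3), a vector $v\in K$ with $v_x=0$ for all $x\in I$ has $v_*=0$. That is, a vector of $K$ orthogonal to all the $\Pi e_x$ is orthogonal to $\Pi e_*$. Since $I$ is finite, at every point we can write

$$\Pi e_*=\sum_{x\in I}h^x\,\Pi e_x.$$

A predictable choice of coefficients is $h=\lim_j(\Gamma+j^{-1}\mathrm{Id})^{-1}b$, where $\Gamma_{xy}=\langle\Pi e_x,\Pi e_y\rangle$ and $b_x=\langle\Pi e_x,\Pi e_*\rangle$.

The process $a=\mathbf 1_{\{|h|\le k\}}(\sum_xh^xe_x-e_*)$ belongs to $\mathcal B$ and satisfies $\Pi a=0$. Lemma 2.2 gives $J(a)=0$, which means

$$(h\mathbf 1_{\{|h|\le k\}})\cdot\mathbf S=\mathbf 1_{\{|h|\le k\}}\cdot Y.$$

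By (E2), the right-hand side tends to $Y$ as $k\to\infty$. □

**4. A comparison with earlier approaches.** The closest work is that of De Donno and Pratelli [4, 5], to whom the definitions and the theorem are due. As they describe it, their construction rests on three tools:

- Mémin's change of probability ([10], Theorem II.3), which makes the martingale and finite variation parts of an Emery-convergent sequence converge separately in Banach spaces, along a subsequence;
- cylindrical integration with respect to square integrable martingales, a theory due to Mikulevicius and Rozovskii [11];
- integration with respect to a sequence of predictable processes of integrable variation.

In our proof, Lemmas 2.1 and 2.2 replace all three. The remaining inputs, (E1) and (E2), belong to the scalar theory which those tools already presuppose. We also need neither a control measure for the negligible sets nor the finite-dimensional closedness theorem, which comes out as Corollary 3.2.

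Cuchiero, Klein and Teichmann [2] define generalized portfolios by taking an Emery closure, and regard a strategy as an approximating sequence. This is the point of view behind the selection of $(H^n)$ in Theorem 2.4, for which we claim no novelty. It makes closedness automatic, but leaves aside whether the pointwise limit of the positions determines the gains. Proposition 2.3 answers that question.

Kardaras [9] treats arbitrary families of continuous semimartingales. Under a structural condition on the drifts, he identifies the closed space of integrals with a stochastic reproducing kernel Hilbert space. His result describes the integrands through the covariations of the assets, which ours does not. Our argument, on the other hand, allows jumps and arbitrary drifts. Fonseca-Mora [8] also avoids decomposing the integrators, and uses tensor products to integrate locally bounded processes with values in a nuclear space. His integrands differ from the partially defined functionals considered here.

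Three of our devices have precedents. Hilbert spaces depending on $(\omega,t)$ appear in [11], where they are built from covariances. Projecting away strategies with zero integral is familiar in finite dimensions as projection on the predictable range; see Delbaen and Schachermayer [6] and Czichowsky and Schweizer [3]. Applying uniform boundedness on the convergence domain of a sequence of functionals is a classical method of summability theory, associated with Mazur, Orlicz and Zeller; see Wilansky [13].

The step which we believe to be new is to build the Hilbert space from the approximating sequence itself, with one coordinate for each error $H^n\cdot\mathbf S-Y$ and one for $Y$. The link (2.3) between that space and the domain of $\mathbf H$ then reduces to the fact that a square summable sequence tends to zero.

## REFERENCES

[1] Björk, T., Di Masi, G., Kabanov, Y. and Runggaldier, W. (1997). Towards a general theory of bond markets. *Finance Stoch.* **1** 141–174.

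[2] Cuchiero, C., Klein, I. and Teichmann, J. (2014). A new perspective on the fundamental theorem of asset pricing for large financial markets. arXiv:1412.7562.

[3] Czichowsky, C. and Schweizer, M. (2011). Closedness in the semimartingale topology for spaces of stochastic integrals with constrained integrands. *Séminaire de Probabilités XLIII. Lecture Notes in Math.* **2006** 413–436. Springer, Berlin.

[4] De Donno, M. and Pratelli, M. (2005). A theory of stochastic integration for bond markets. *Ann. Appl. Probab.* **15** 2773–2791. arXiv:math/0602532.

[5] De Donno, M. and Pratelli, M. (2006). Stochastic integration with respect to a sequence of semimartingales. *Séminaire de Probabilités XXXIX. Lecture Notes in Math.* **1874**. Springer, Berlin.

[6] Delbaen, F. and Schachermayer, W. (2006). *The Mathematics of Arbitrage.* Springer, Berlin.

[7] Emery, M. (1979). Une topologie sur l'espace des semimartingales. *Séminaire de Probabilités XIII. Lecture Notes in Math.* **721** 260–280. Springer, Berlin.

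[8] Fonseca-Mora, C. A. (2020). Stochastic integration with respect to cylindrical semimartingales. arXiv:2010.05292.

[9] Kardaras, C. (2019). Stochastic integration with respect to arbitrary collections of continuous semimartingales and applications to Mathematical Finance. arXiv:1908.03946.

[10] Mémin, J. (1980). Espaces de semi martingales et changement de probabilité. *Z. Wahrsch. Verw. Gebiete* **52** 9–39.

[11] Mikulevicius, R. and Rozovskii, B. L. (1998). Normalized stochastic integrals in topological vector spaces. *Séminaire de Probabilités XXXII. Lecture Notes in Math.* **1686** 137–165. Springer, Berlin.

[12] Protter, P. E. (2004). *Stochastic Integration and Differential Equations*, 2nd ed. Springer, Berlin.

[13] Wilansky, A. (1984). *Summability through Functional Analysis.* North-Holland, Amsterdam.
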